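\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The linear stability of the triangular equilibrium in the
three-body problem through the 2.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamada and Tsuchiya analyzed general perturbations of Lagrange's
triangle for three finite masses at the first post-Newtonian (1PN)
order. We carry the analysis to the 2.5PN order. Starting from the
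three-body ADM Hamiltonian, we obtain all the normal frequencies at the
2PN order for arbitrary masses. The perturbations orthogonal to the
orbital plane remain oscillatory. Those lying in the plane give a 2PN
condition of stability, which is stricter than the 1PN one. We then add
the gravitational radiation reaction and show that each normal mode
evolves as a power of the orbital frequency $\omega$, with an exponent
found in closed form. The slow libration grows for all masses that
satisfy the Newtonian condition of stability. For two equal light
bodies orbiting a heavy one, its relative amplitude grows as
$\omega^{11/3}$, compared with $\omega^{1/6}$ in the restricted problem.

\medskip\noindent
\textbf{Keywords:} Three-body problem, Triangular equilibrium, Linear
stability, Post-Newtonian approximation, Radiation reaction
\end{abstract}

\section{Introduction}

Lagrange's triangle is one of the few three-body systems whose
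gravitational waves can be studied analytically, and it has been
compared with binaries as a source \cite{Asada,DV}. Its relevance
depends on whether it survives as it becomes relativistic.

Let $M$ be the total mass and $\omega$ the orbital frequency, and put
\begin{equation}
\nu_a=\frac{m_a}{M},\quad V=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1,\quad
W=\nu_1\nu_2\nu_3,\quad \varpi=\frac WV,\quad
\ep=\Bigl(\frac{GM\omega}{c^3}\Bigr)^{2/3}.
\end{equation}
The Newtonian triangle is linearly stable for $27V<1$
\cite{Gascheau,Routh}. In the restricted problem, the 1PN positions of
$L_4$ and $L_5$ were found by Krefetz \cite{Krefetz} and their
stability by Douskos and Perdios \cite{DP}. For three finite masses,
Yamada and Asada constructed the 1PN equilibrium \cite{YA12}, which was
later extended to the parametrized post-Newtonian formalism \cite{NA}.
Yamada, Tsuchiya and Asada \cite{YTA} derived the condition
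\begin{equation}
27V<1-\Bigl(\frac{391}{54}+\frac{405}{2}W\Bigr)\ep ,
\label{crit1}
\end{equation}
and Yamada and Tsuchiya \cite{YT} showed that it also holds for
perturbations out of the plane. To our knowledge, this is the most
accurate published condition for three finite masses.

Radiation reaction has been studied mainly in the restricted problem
\cite{SM,Schnittman}. There the libration, measured in units of the
size $\ell$ of the triangle, grows as $\ell^{-1/4}$ by adiabatic
invariance \cite{FH,SM}. For finite masses, Yamada and Asada
\cite{YA16} found that the shape perturbations stay bounded while the
triangle shrinks. They evaluated the reaction force on the unperturbed
orbit, so their calculation omits the radiation from the oscillations
themselves. Other kinds of dissipation are known to affect the
libration of massive co-orbital bodies \cite{Leleu,CRC}.

This paper has two purposes. The first is to solve the conservative
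stability problem at the 2PN order. We show that Eq.~\eqref{crit1} is
replaced by
\begin{equation}
27V<1-\Bigl(\frac{391}{54}+\frac{405}{2}W\Bigr)\ep
-\Bigl(\frac{109897}{34992}+\frac{44921}{16}W-\frac{59049}{4}W^2\Bigr)\ep^2
+O(\ep^3).
\label{crit2}
\end{equation}
The second is to find the evolution of every normal mode at the 2.5PN
order. The result, Eq.~\eqref{exponents}, shows that the triangle is
secularly unstable whenever $27V<1$.

Section~\ref{s:eq} sets up the equilibrium. Sections~\ref{s:z} and
\ref{s:xy} treat the orthogonal and the lying perturbations, and
Sec.~\ref{s:rr} treats the radiation reaction. We conclude in
Sec.~\ref{s:con}. The appendices contain the Lagrangian and the
intermediate results. The bodies are nonspinning point masses, and
remainders are uniform on compact sets of positive mass ratios.

\section{The triangular equilibrium in the corotating frame}
\label{s:eq}

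We use units with $G=M=\omega=1$, so that $\ep=c^{-2}$. The
conservative dynamics is given by the ADM Hamiltonian
$H_{\rm N}+\ep H_1+\ep^2H_2$ of Sch\"afer \cite{Schafer}, with the
corrections of Refs.~\cite{LN,GB} (see also \cite{HSB}). We set the
total momentum to zero and represent configurations modulo translations
by $\sum\nu_a\boldsymbol x_a=0$. The Legendre transformation on this
space gives
\begin{equation}
L=L_{\rm N}+\ep L_1+\ep^2(K_1+\dots+K_6)+O(\ep^3),
\label{lag}
\end{equation}
whose terms are listed in Appendix~\ref{a:lag}.

Positions $z_a$ in the orbital plane are complex numbers. For a cyclic
permutation $(a,b,c)$ of $(1,2,3)$, define
\[
r_c=|z_a-z_b|,\quad R_c=r_c^2,\quad Y_c=R_a+R_b-R_c,\quad
\kappa_c=\nu_a\nu_b,\quad d_c=\nu_b-\nu_a ,
\]
and let $\theta_c$ be the angle at body $c$. We often omit the index
$c$, and an unlabeled sum runs over the three cyclic permutations. Put
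\[
I=\sum\kappa R,\qquad U=\sum\frac\kappa r,\qquad
S=2\sum R_aR_b-\sum R^2,\qquad \Pi=r_1r_2r_3 .
\]
The area of the triangle is $\sqrt S/4$. Sums of powers of the masses
are reduced by $\nu^3=\nu^2-V\nu+W$ and $\kappa=V-\nu+\nu^2$.

Let $\Phi(r_1,r_2,r_3;\Omega)$ be the value of $L$ on the rigid
rotation $v_a=i\Omega z_a$. It is evaluated with
\begin{equation}
|z_a|^2=\nu_bR_c+\nu_cR_b-I,\qquad
n_c\cdot v_a=n_c\cdot v_b=-\frac{\Omega\nu_c\sqrt S}{2r_c},\qquad
n_c\cdot v_c=\frac{\Omega(1-\nu_c)\sqrt S}{2r_c},
\label{rigid}
\end{equation}
where $n_c=(z_a-z_b)/r_c$. This gives
$\Phi=\frac12\Omega^2I+U+\ep(\Omega^4h_4+\Omega^2h_2+h_0)+O(\ep^2)$ with
\begin{align}
h_4&=\tfrac18\Bigl(\sum\kappa R^2+WS-3I^2\Bigr),\qquad
h_0=-\tfrac12\sum\frac{\kappa-W}{R}-W\sum\frac1{r_ar_b},\notag\\
h_2&=\tfrac32\sum\kappa r+\tfrac12IU-\frac W4\sum\frac Yr
-\frac{WS}8\sum\frac\nu{r^3}.
\end{align}
The equilibria in the corotating frame are the solutions of
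$\partial\Phi/\partial r_c=0$ at $\Omega=1$. For $\ep=0$ the solution
is $r_c=1$, with the nondegenerate Hessian
$3\operatorname{diag}(\kappa_c)$. It therefore continues uniquely and
analytically to small $\ep$:
\begin{equation}
r_c=1+\ep s_c+O(\ep^2),\qquad
s_c=-1+\tfrac13V-\tfrac14\nu_c-\tfrac38\nu_c^2 .
\label{shift}
\end{equation}
This is the solution of Ref.~\cite{YA12}, written at fixed $\omega$.
Its $\ep^2$ correction is taken into account in
Sec.~\ref{s:xy} and Appendix~\ref{a:eih}.

Reflection in the orbital plane is a symmetry. Hence the orthogonal and
the lying perturbations decouple at linear order, at every PN order. As
in Ref.~\cite{YT}, we do not count the phase drift between neighboring
circular solutions as an instability.

\section{Orthogonal perturbations}
\label{s:z}

An infinitesimal orthogonal displacement of three noncollinear bodies
is a rigid tilt. Give the triangle a small additional angular velocity
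$\Omega_\perp$ about an axis in its plane. Then
$L=\Phi+\frac12\Omega_\perp^T\cI\,\Omega_\perp+\cdots$ for a symmetric
$2\times2$ matrix $\cI$. Let $\cJ=\partial\Phi/\partial\Omega$ be the
angular momentum. The linearized Euler equation is
$\cI\dot\Omega_\perp=i(\cJ-\cI)\Omega_\perp$. Apart from a fixed tilt
of the orbit, which has frequency $1$, there is thus one mode, with
\begin{equation}
\sigma_z^2=\frac{\det(\cJ-\cI)}{\det\cI}=1+\frac{\cJ\Theta}{\det\cI},
\qquad \Theta\equiv\cJ-\tr\cI .
\end{equation}

The scalar products $v_a\cdot v_b$ in $L$ contribute equally to $\cJ$
and $\tr\cI$. The projections $n\cdot v_a$ contribute only to $\cJ$.
Therefore $\Theta$ is the value of $L$ with each term weighted by its
number of factors $n\cdot v_a$.

The term $L_1$ gives $\Theta/W=-\frac\ep4S\sum\nu/r^3$, which by
Eq.~\eqref{shift} equals $-\frac34\ep-\frac1{32}(1-85V+81W)\ep^2$. The
terms $K_2$, $K_3$ and $K_4$ add $\ep^2$ times
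$\frac1{32}(-21-57V+81W)$, $\frac{45}8V$ and
$-\frac{145}{16}-\frac{57}8V$, respectively, and the others add
nothing. Thus
\begin{align*}
\Theta&=-\tfrac34W\ep\bigl[1+(13+\tfrac56V)\ep+O(\ep^2)\bigr],\\
\cJ&=I+\ep(4h_4+2h_2)+O(\ep^2)
=V+(\tfrac32V+\tfrac16V^2-3W)\ep+O(\ep^2),\\
\det\cI&=\tfrac14WS\bigl[1+(7-V)\ep\bigr]+O(\ep^2)
=\tfrac34W\bigl[1+(\tfrac{13}6+\tfrac43V)\ep\bigr]+O(\ep^2),
\end{align*}
and we obtain
\begin{equation}
\sigma_z^2=1-V\ep-\Bigl(\frac{37}3V-\frac13V^2-3W\Bigr)\ep^2+O(\ep^3).
\label{sigz}
\end{equation}
The 1PN term reproduces the second orthogonal frequency of
Ref.~\cite{YT}. Since $\sigma_z^2>0$, these perturbations impose no
condition on the masses.

\section{Lying perturbations}
\label{s:xy}

\subsection{Three invariants of the secular equation}

The planar configurations form a real four-dimensional space with the
metric $\sum\nu_a|\xi_a|^2$. Traces, determinants and gradients refer
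to this metric. Let $\mathsf J$ be multiplication by $i$. A
perturbation $\xi$ in the corotating frame obeys
\[
\mathsf M\ddot\xi+\mathsf B\dot\xi-\Phi''\xi=0,\qquad
\mathsf M=L_{vv}\equiv1+\cM,\qquad
\mathsf B=\mathsf{MJ}+\mathsf{JM}+L_{vz}-L_{zv},
\]
where $\Phi''=\sum_{a,b}\Phi_{ab}\,dr_a\,dr_b$ and subscripts on $\Phi$
denote derivatives. For a mode of frequency $\sigma$, put
$\cD=\sigma^2\mathsf M-i\sigma\mathsf B+\Phi''$ and $y=\sigma^2$. The
determinant of $\cD$ is even in $\sigma$, and it vanishes at $\sigma=0$
by rotational symmetry. Hence
\begin{equation}
\det\cD=y\,p(y)\det\mathsf M,\qquad p(y)=y^3-Cy^2+Dy-E .
\end{equation}
We determine the cubic from $C$, $E$ and $p(1)$.

First, $C$ is the sum of the squared frequencies:
\begin{equation}
C=-\tr(\mathsf M^{-1}\Phi'')-\tfrac12\tr(\mathsf M^{-1}\mathsf B)^2 .
\label{idC}
\end{equation}

Second, use the three sides and an overall rotation angle as
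coordinates. Divide the angular row and column of $\cD$ by $\sigma$ and
set $\sigma=0$. The resulting determinant is the Hessian determinant of
$\Phi$ in $(r_1,r_2,r_3,\Omega)$. The volume element in these
coordinates is $2W\Pi/\sqrt S$. If $\Phi_*(\Omega)$ is the value of
$\Phi$ at the equilibrium of frequency $\Omega$, the Schur complement
gives
\begin{equation}
E\det\mathsf M=-\frac{S}{4W^2\Pi^2}\,\det(\Phi_{ab})\,
\frac{d^2\Phi_*}{d\Omega^2}\Big|_{\Omega=1}.
\label{idE}
\end{equation}

Third, split $\xi$ into a complex multiple of the equilibrium
configuration (index $u$) and its orthogonal complement (index $f$), as
is done in the Newtonian problem \cite{MS}. With $e_c=e^{2\pi ic/3}$
for the Newtonian side vectors, the two directions at $\ep=0$ are
\begin{equation}
u_a=-\frac{i}{\sqrt3}(e_a-\mu),\qquad
f_a=\frac{i\sqrt3}{V}\kappa_a\bar e_a,\qquad
\mu\equiv\sum\nu_ce_c,\qquad \rho\equiv\sum\kappa_ce_c .
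\end{equation}
Their squared norms are $V$ and $3\varpi$, and we write $\hat u,\hat f$
for the unit vectors. We have $|\mu|^2=1-3V$ and $|\rho|^2=V^2-3W$. In
the variables $(\xi_f,\bar\xi_f)$, the Newtonian block is
\begin{equation}
\cD_{ff}=\begin{pmatrix}D_+&-\frac32\mu\\-\frac32\bar\mu&D_-\end{pmatrix},
\qquad D_\pm=(1\pm\sigma)^2+\tfrac12 ,
\label{block}
\end{equation}
and $\cD_{uu}$ is obtained by replacing $\mu$ with $-1$. Their
determinants are $y^2-y+\frac{27}4V$ and $y^2-y$. The off-diagonal
blocks are $O(\ep)$, so at $\sigma=1$
\begin{equation}
p(1)\det\mathsf M=\det\cD_{uu}\det\cD_{ff}
-\tr(\adj\cD_{uu}\,\cD_{uf}\adj\cD_{ff}\,\cD_{fu})+O(\ep^4).
\label{idP}
\end{equation}
Here $\det\cD_{uu}=O(\ep)$, so $\cD_{ff}$ is needed only at the 1PN
order. The block $\cD_{uu}$ involves only similarity motions. With $l$
denoting a scale factor of the triangle,
\begin{equation}
I^2\det\cD_{uu}\big|_{\sigma=1}
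=\bigl[\mathsf M(z,z)+\Phi_{ll}\bigr]\Phi_{\Omega\Omega}
-\Phi_{l\Omega}^2+O(\ep^4).
\label{iduu}
\end{equation}

\subsection{The cubic at the 2PN order}

The $\ep^2$ terms of these invariants have two sources. One is $L_1$
taken to second order, which is worked out in Appendix~\ref{a:eih}. The
other is linear in each $K_j$.

Let $K$ be one of $K_1,\dots,K_5$. It has degree $k$ in the velocities,
and $F(r_1,r_2,r_3)=K(z,iz)$ has degree $n=\frac32k-3$. At the
Newtonian equilibrium, with $\cM=K_{vv}$, define
\begin{gather}
\cM_u=\cM(u,u),\qquad N=\sum\kappa_c\cM(\nabla r_c,\nabla r_c),\qquad
\cC=\sum_{a,b}\Bigl(\frac{\delta_{ab}}{\nu_a}-1\Bigr)
\curl_b\frac{\partial K}{\partial v_a},\notag\\
T=\sum\Bigl[\frac{1-\nu}{\kappa}(F_{cc}+2F_c)+\frac{F_{ab}}\nu\Bigr],
\qquad \Xi=\sum\frac{3F_{cc}+8F_c}{\kappa}.
\label{defs}
\end{gather}
The curl is taken with respect to $z_b$ at fixed velocities, and
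$\nabla r_c$ displaces bodies $a,b$ by $n_c/\nu_a,-n_c/\nu_b$.

Apart from the common factor $\ep^2$, the term $K$ has the following
effects.
\begin{itemize}
\item It shifts $r_c$ by $-F_c/3\kappa_c$. Hence it changes $\Phi_{cc}$
by $F_{cc}+2F_c$ and $\tr\Phi''$ by $T$.
\item It changes $\ln[S\det(\Phi_{ab})/\Pi^2]$ by $\Xi/9$, and $\Phi_*$
by $F\Omega^2$.
\item It changes $\Phi_{ll}/I$, $\Phi_{l\Omega}/I$ and
$\Phi_{\Omega\Omega}/I$ by $F/V$ times $n(n+1)$, $kn$ and $k(k-1)$,
respectively.
\end{itemize}
Equations \eqref{idC}, \eqref{idE}, \eqref{idP} and \eqref{iduu} then
give
\begin{align}
\delta C&=4\cC+3N-T,\qquad
\tfrac4{27}\delta E=\tfrac19V\Xi-6F-V\tr\cM,\notag\\
\tfrac4{27}\delta p(1)&=\bigl(\tfrac14k^2+\tfrac12k+6\bigr)F+\cM_u .
\label{linear}
\end{align}
Appendix~\ref{a:2pn} evaluates the quantities \eqref{defs} and treats
$K_6$. Table~\ref{tab} collects all contributions.

\begin{table}[t]
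\centering\small
\caption{The $\ep^2$ terms of the three invariants. Each entry is the
coefficient of the monomial heading its column.}
\label{tab}
\begin{tabular}{llrrrrrrr}
\hline
&&$1$&$V$&$V^2$&$V^3$&$W$&$VW$&$W^2$\\\hline
$192\,C$&$L_1$&14208&$-9162$&3550&&10026&$-4698$&\\
&$K_1$&$-576$&2664&$-2376$&&$-2376$&1944&\\
&$K_2$&$-5376$&11547&168&&$-9027$&810&\\
&$K_3$&$-7680$&8784&$-432$&&$-7128$&&\\
&$K_4$&&$-4207$&$-462$&&11547&&\\
&$K_5$&$-576$&$-1242$&&&3240&&\\
&$K_6$&&96&$-384$&&$-1332$&1944&\\
&sum&0&8480&64&&4950&0&\\\hline
$576\cdot\frac4{27}E$&$L_1$&&50301&$-17904$&4266&$-2439$&$-3123$&2187\\
&$K_1$&&$-1176$&4464&$-3456$&$-1080$&1728&\\
&$K_2$&&$-10929$&15092&342&$-6129$&207&$-2187$\\
&$K_3$&&$-15776$&11832&&15552&$-11664$&\\
&$K_4$&&$-532$&$-3220$&&5292&14652&\\
&$K_5$&&$-996$&$-1080$&&$-2916$&&\\
&$K_6$&&&288&$-1152$&&$-2376$&\\
&sum&&20892&9472&0&8280&$-576$&0\\\hline
$144\cdot\frac4{27}p(1)$&$L_1$&768&$-9376$&3168&$-1008$&$-402$&4644&\\
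&$K_1$&&216&$-1080$&1080&1080&$-1944$&\\
&$K_2$&&2016&$-3960$&$-360$&3960&756&\\
&$K_3$&&2880&$-720$&&$-7560$&2430&\\
&$K_4$&&&&&$-819$&$-4590$&\\
&$K_5$&&216&648&&729&&\\
&$K_6$&&&$-72$&288&72&$-432$&\\
&sum&768&$-4048$&$-2016$&0&$-2940$&864&\\\hline
\end{tabular}
\end{table}

Using $D=p(1)-1+C+E$, we obtain, up to $O(\ep^3)$,
\begin{align}
C&=2-(12+V)\ep+\Bigl(\frac{265}6V+\frac13V^2+\frac{825}{32}W\Bigr)\ep^2,
\notag\\
D&=1+\frac{27}4V-\Bigl(12+\frac{269}8V+\frac{81}8W\Bigr)\ep
+\Bigl(36+\frac{19055}{192}V+\frac{101}6V^2-15W+\frac{135}4VW\Bigr)\ep^2,
\notag\\
E&=\frac{27}4\Bigl[V-\Bigl(\frac{65}6V-3W\Bigr)\ep
+\Bigl(\frac{1741}{48}V+\frac{148}9V^2+\frac{115}8W-VW\Bigr)\ep^2\Bigr].
\label{cubic}
\end{align}
The 1PN terms agree with Refs.~\cite{YTA,YT} once their frequencies are
expressed in units of $\omega$.

\subsection{The condition of stability}

For $V>0$ the Newtonian root $y=1$ is simple. It continues to the
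squared radial frequency
\begin{equation}
\sigma_r^2=1-\Bigl(6-\frac92\varpi\Bigr)\ep
+\Bigl(14V+\frac{65}2\varpi-6W+\frac{27}4\varpi^2-\frac{3\varpi^2}V\Bigr)\ep^2
+O(\ep^3).
\label{sigr}
\end{equation}
For $W\to0$ this becomes $1-6\ep+14V\ep^2$, which is the known 2PN
periastron advance of a binary \cite{DS}.

The other two roots have the positive sum $C-\sigma_r^2$ and the
positive product $E/\sigma_r^2$. They are
$\sigma_\pm^2=\frac12(C-\sigma_r^2\pm\sqrt\Delta)$, where
$\Delta=(C-\sigma_r^2)^2-4E/\sigma_r^2=1-27V+\ep\Delta_1+\ep^2\Delta_2+O(\ep^3)$
and
\begin{align}
\Delta_1&=-12+\frac{257}2V-9\varpi+\frac{81}2W,\notag\\
\Delta_2&=36-\frac{5951}{48}V-\frac{193}3V^2-11\varpi+\frac{3483}{16}W-135VW
-\frac{297}4\varpi^2+\frac{6\varpi^2}V .
\end{align}
If $\Delta>0$, the three roots of $p$ are positive and distinct, so all
modes oscillate. If $\Delta<0$, two roots are nonreal and there is an
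exponentially growing mode.

At fixed $W$, the equation $\Delta=0$ has the solution
\[
27V=1+\ep\Delta_1+\ep^2\Bigl(\Delta_2+\frac{\Delta_1}{27}
\frac{\partial\Delta_1}{\partial V}\Bigr)+O(\ep^3),
\]
with the right side evaluated at $V=1/27$. There
\[
\Delta_1=-\frac{391}{54}-\frac{405}2W,\qquad
\frac{\partial\Delta_1}{\partial V}=\frac{257}2+6561W,\qquad
\Delta_2=\frac{1095947}{34992}-\frac{1349}{16}W+\frac{255879}4W^2 .
\]
Substitution gives Eq.~\eqref{crit2}. The equilibrium is linearly
stable when that inequality holds, and exponentially unstable when it
is reversed.

On the curve $V=1/27$ we have $0<W<3.5\times10^{-4}$. The last
parenthesis in Eq.~\eqref{crit2} then lies between $3.14$ and $4.13$.
The 2PN terms therefore shrink the stable region along its whole
boundary.

\section{Perturbations under radiation reaction}
\label{s:rr}

We now assume $27V<1$ and add the Burke--Thorne force \cite{MTW}
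\begin{equation}
F_a^i=-\frac{2G}{5c^5}\,m_a\,Q^{(5)}_{ij}x_a^j .
\end{equation}
Here $Q_{ij}$ is the trace-free mass quadrupole, and its time
derivatives are eliminated by the Newtonian equations of motion. Define
\begin{equation}
\chi=\frac{3W}{V^2-3W}>0,\qquad \mathcal N(y)=2y^3+43y^2-40y+112,\qquad
y_\pm=\frac{1\pm\sqrt{1-27V}}2 .
\end{equation}
We show that there is an inspiraling solution that tends to Lagrange's
triangle in the infinite past. Its four normal modes have amplitudes,
relative to the size of the triangle, proportional to
$\ep^{\gamma}[1+o(1)]$ as $\ep\to0$, with
\begin{equation}
\gamma_\pm=\frac14\mp\frac{\chi\,\mathcal N(y_\pm)}{64\sqrt{1-27V}},\qquad
\gamma_r=-\frac{19}{12}-\frac\chi{192},\qquad
\gamma_z=\frac{1-\chi}4 .
\label{exponents}
\end{equation}

\subsection{Reduction to the balance of action}

Eliminate translations and rotations, and use the magnitude $\cJ$ of
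the angular momentum as a parameter. The three lying frequencies are
distinct and nonzero, and the orthogonal mode decouples by reflection.
Hence there are canonical complex amplitudes $a_k$ in which
\[
H=H_0(\cJ)+\sum_k\pm\,\omega\sigma_k|a_k|^2+O(a^3).
\]
The required affine symplectic change of variables depends on $\cJ$. It
extends to a canonical transformation of the full phase space by
shifting the angle conjugate to $\cJ$.

Put $A_k=a_k/\sqrt{\cJ}$, which measures the relative amplitude, and
$\eta=VGM^2/c\cJ=\ep^{1/2}[1+O(\ep)]$. The reaction force is of
relative order $\eta^5$ and is rotationally covariant. It makes $\cJ$
decrease, by Eq.~\eqref{Jdot} below. With $\eta$ as independent
variable, the equations for $A=(A_k,\bar A_k)$ take the form
\begin{equation}
\eta^6\frac{dA}{d\eta}=\mathcal F(A,\eta).
\label{ode}
\end{equation}
The function $\mathcal F$ is analytic and
$\mathcal F(0,\eta)=O(\eta^5)$. The matrix $\partial_A\mathcal F(0,0)$
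is diagonal with nonzero imaginary entries. Equation~\eqref{ode} can
therefore be solved order by order, giving a planar formal series
$A^*=O(\eta^5)$.

Along a truncation of this series, the Jacobian of $\mathcal F$ is an
imaginary diagonal matrix plus $\eta^5\mathsf X+O(\eta^6)$. The leading
eigenvalues are distinct within the lying block and within the
orthogonal block. A transformation $1+O(\eta^5)$ thus removes the
off-diagonal part of $\mathsf X$, and the remaining error is integrable
at $\eta=0$. Levinson's theorem \cite{Levinson} gives a basis of
solutions of the variational equation with moduli
$\eta^{2\gamma_k}[1+o(1)]$, where $2\gamma_k=\Re\mathsf X_{kk}$.

The fundamental matrix and its inverse are consequently bounded by
powers of $\eta$. For a sufficiently high truncation, variation of
constants from $\eta=0$ is a contraction on remainders of
correspondingly high order. This yields an actual solution
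$A^*=O(\eta^5)$, and the same asymptotics hold along it.

It remains to find $\Re\mathsf X_{kk}$. The offset $A^*$, inserted in
the cubic terms of $H$, contributes a Hamiltonian matrix, whose
diagonal is imaginary. The dependence of $\dot\cJ$ on $A$ is multiplied
by $dA^*/d\eta$ and is of higher order. Only the direct effect of the
force on the action $\cA_k=\pm|a_k|^2$ is left. Since
$\eta\propto\cJ^{-1}$,
\begin{equation}
\gamma_k=\frac{1-\Lambda_k}4,\qquad
\Lambda_k=\frac{\dot\cA_k/\cA_k}{\dot\cJ/\cJ}.
\label{gam}
\end{equation}

Let $\delta$ denote a Newtonian normal mode at fixed angular momentum
vector, and let $\delta'$ be its derivative with respect to its phase.
Their symplectic product is $2\cA$. Only the reaction force changes
this product:
\begin{equation}
2\cA=\sum_a(\delta p_a\cdot\delta'x_a-\delta'p_a\cdot\delta x_a),\qquad
2\dot\cA=-\tfrac15\bigl(\delta Q^{(5)}_{ij}\delta'Q_{ij}
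-\delta'Q^{(5)}_{ij}\delta Q_{ij}\bigr).
\label{balance}
\end{equation}
Here and below we return to $\omega=1$ and omit the common factor
$\ep^{5/2}$.

\subsection{The exponents}

Let $\zeta_a$ be the orthogonal displacements, and put
$q=\sum\nu_az_a^2$ and $q_\perp=\sum\nu_az_a\zeta_a$ in the inertial
frame. The contraction of two quadrupoles is
\[
Q_{ij}Q'_{ij}=\tfrac12\Re(\bar qq')+\tfrac16II'+2\Re(\bar q_\perp q_\perp').
\]
Direct summation gives $\sum\nu_au_a^2=\bar\rho$ and
$\sum\nu_au_af_a=3\varpi$. On the equilibrium $q=\bar\rho e^{2it}$, so
\begin{equation}
\cJ=V,\qquad \dot\cJ=-\tfrac{32}5|\rho|^2=-\tfrac{32}5(V^2-3W).
\label{Jdot}
\end{equation}

For a shape mode, write
$\delta z=e^{it}(b_+e^{i\sigma t}+b_-e^{-i\sigma t})\hat f$. Then
$\delta I=0$, and $\delta q$ has amplitudes $2\sqrt{3\varpi}\,b_\pm$ at
the frequencies $2\pm\sigma$. Equation~\eqref{balance} becomes
\begin{equation}
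\cA=(1+\sigma)|b_+|^2-(1-\sigma)|b_-|^2,\qquad
\dot\cA=-\tfrac65\varpi\bigl[(2+\sigma)^5|b_+|^2-(2-\sigma)^5|b_-|^2\bigr].
\label{shape}
\end{equation}
By Eq.~\eqref{block}, $|b_+|^2:|b_-|^2=D_-:D_+$. Moreover,
\[
(1+\sigma)D_--(1-\sigma)D_+=\sigma(2y-1),\qquad
(2+\sigma)^5D_--(2-\sigma)^5D_+=\sigma\mathcal N(y).
\]
Hence $\Lambda_\pm=\chi\,\mathcal N(y_\pm)/[16(2y_\pm-1)]$.

For the radial mode, replace $\hat f$ by $\hat u$ and take $\sigma=1$
and $b_-=-3b_+$ with $b_+$ real. In Eq.~\eqref{shape}, $3\varpi$ is
replaced by $|\rho|^2/V$. There is also the variation
$\delta I=-4\sqrt V\,b_+\cos t$, which adds $-\frac4{15}Vb_+^2$ to
$\dot\cA$. Thus
\[
\Lambda_r=\frac{117}{16}+\frac{V^2}{48|\rho|^2}=\frac{22}3+\frac\chi{48}.
\]

The orthogonal mode at fixed angular momentum is
$\zeta=\Re(b\hat fe^{it})$. It has $\cA=\frac12|b|^2$ and
$\delta q_\perp=\frac12\sqrt{3\varpi}\,be^{2it}$. Therefore
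$\dot\cA=-\frac{48}5\varpi|b|^2$ and $\Lambda_z=\chi$.
Equation~\eqref{gam} now gives all the exponents \eqref{exponents}.

\subsection{Secular instability}

For $y\ge0$ we have $\mathcal N(y)\ge112-400/43>102.4$. It follows that
\begin{equation}
\gamma_->\frac14+\frac{8\chi}{5\sqrt{1-27V}}>0 .
\end{equation}
The slow libration thus grows for all masses with $27V<1$. Its
amplification between an early value $\ep_0$ and a fixed small $\ep$ is
unbounded as $\ep_0\to0$. The reason is visible in Eq.~\eqref{shape}.
Radiation removes action from both shape modes, but the slow mode has
$\cA<0$, so its amplitude increases. This is the mechanism found for
rotating stars by Chandrasekhar, Friedman and Schutz \cite{Chandra,FS}.

The radial mode always decays. The orthogonal mode, which is neutral in
the conservative problem, grows if $6W<V^2$ and decays if $6W>V^2$.

For $W\to0$ we recover $\gamma_r=-19/12$, the decay of the eccentricity
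of a binary \cite{Peters}, and $\gamma_-=1/4$, the law of the
restricted problem \cite{FH,SM}. For two light bodies of mass ratio
$\beta$, however, $\chi\to3\beta/(1-\beta+\beta^2)$ as $V\to0$. Then
\begin{equation}
\gamma_-\to\frac14+\frac{21}4\,\frac{\beta}{1-\beta+\beta^2}.
\end{equation}
The restricted law therefore requires the third body to be light
compared with the second, not merely with the first. For $\beta=1$ the
amplitude grows as $\ep^{11/2}\propto\omega^{11/3}$. For the masses
$(0.98,0.01,0.01)$ considered in Ref.~\cite{YA16}, we find
$\gamma_-\simeq7.9$.

\section{Conclusion}
\label{s:con}

We have determined the linear stability of Lagrange's triangle for
three finite masses through the 2.5PN order. In the conservative 2PN
dynamics, the frequencies are given by Eqs.~\eqref{sigz} and
\eqref{cubic}. The orthogonal perturbations oscillate, and the lying
ones give the condition \eqref{crit2}.

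With radiation reaction, a shrinking triangular solution exists for
$27V<1$, in agreement with Ref.~\cite{YA16}. It is nevertheless
secularly unstable, with the exponents \eqref{exponents}. For
$27V\ge1$ the conservative equilibrium is already exponentially
unstable at every small $\ep>0$.

The power laws are asymptotic statements for $\ep\to0$ at fixed masses,
and they concern linear perturbations. We have not treated the passage
through the boundary \eqref{crit2} or the nonlinear outcome of the
growing libration.

\appendix
\section{The Lagrangian at zero total momentum}
\label{a:lag}

Evaluate $H_1$ and $H_2$ at $p_a=\nu_av_a$. Then $L_1=-H_1$, and the
2PN term of the Legendre transform is
\[
-H_2+\frac12\sum_a\frac1{\nu_a}\Bigl|\frac{\partial L_1}{\partial v_a}\Bigr|^2
-\frac12|P|^2,\qquad P=\sum_a\frac{\partial L_1}{\partial v_a}.
\]
The last term comes from the projection onto zero total momentum.

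For the pair $(a,b)$, put $v=v_a-v_b$, $w=v_a+v_b$, $v_n=n_c\cdot v$
and $w_n=n_c\cdot w$. Also put $U_a=\sum_{b\ne a}\nu_b/r_{ab}$,
$n_{ab}=(\boldsymbol x_a-\boldsymbol x_b)/r_{ab}$ and
$\mathfrak s=r_1+r_2+r_3$. A primed sum runs over all six permutations.
Then
\begin{align*}
L_1={}&\frac18\sum\nu_av_a^4+\sum\frac\kappa{8r}(13v^2+v_n^2-w^2-w_n^2)
-\frac12\sum\nu_aU_a^2,\\
K_1={}&\frac1{16}\sum\nu_av_a^6,\\
K_2={}&\sum\frac{\kappa}{128r}\bigl[55v^4+46v^2w^2-w^4+12(v\cdot w)^2
+(6v^2-18w^2)v_n^2\\
&\qquad-(26v^2+2w^2)w_n^2+40(v\cdot w)v_nw_n+3(w_n^2-v_n^2)^2\bigr],\\
K_3={}&\sum\frac\kappa{32R}\bigl[(1-\nu)(57v^2-3w^2+15v_n^2+15w_n^2)
+10d\,(v\cdot w-3v_nw_n)\bigr],\\
K_4={}&W(g_1+g_2+g_3),\\
K_5={}&\sum\frac{\kappa[(1-\nu)^2+3\kappa]}{4r^3}
+W{\sum}'\nu_a\Bigl[\frac3{4r_{ab}^2r_{bc}}+\frac3{4r_{ab}^2r_{ac}}
+\frac3{8\Pi}+\frac{g_4}{64r_{ab}^3r_{ac}^3r_{bc}}\Bigr],\\
K_6={}&-\tfrac12|P|^2,
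\end{align*}
where
\begin{align*}
g_1={}&{\sum}'\frac{9v_a^2-7v_b^2-17v_a\cdot v_b+16v_b\cdot v_c
+(n_{ab}\cdot v_b)\,n_{ab}\cdot(v_a+v_b)}{4r_{ab}r_{ac}},\\
g_2={}&{\sum}'\frac{(n_{ab}\cdot n_{ac})[(n_{ac}\cdot v_c)^2-5v_c^2]
+(n_{ac}\cdot v_c)\,n_{ab}\cdot(14v_c-2v_a-2v_b)}{8r_{ab}^2},\\
g_3={}&-\frac12{\sum}'\frac{\partial^2\ln\mathfrak s}{\partial x_a^i\partial x_b^j}
\bigl(8v_a^iv_c^j-16v_c^iv_a^j+3v_a^iv_b^j+4v_c^iv_c^j+v_a^iv_a^j\bigr),\\
g_4={}&18r_{ab}^2r_{ac}^2-60r_{ab}^2r_{bc}^2-24r_{ab}^2r_{ac}(r_{ab}+r_{bc})
+60r_{ab}r_{ac}r_{bc}^2\\
&+56r_{ab}^3r_{bc}-72r_{ab}r_{bc}^3+35r_{bc}^4+6r_{ab}^4 .
\end{align*}

\section{The 1PN Lagrangian to second order}
\label{a:eih}

Here we keep only $L_{\rm N}+\ep L_1$ and drop $O(\ep^3)$. Products of
$\mu$ and $\rho$ are reduced by
\[
2\Re(\mu\bar\rho)=9W-V,\quad \mu^2=\bar\mu+3\bar\rho,\quad
\mu\rho=-\bar\rho-V\bar\mu,\quad \rho^2=V\bar\rho+3W\bar\mu .
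\]

\paragraph{The Hessian.}
Let $h=h_4+h_2+h_0$, let letter subscripts on $h$ denote derivatives at
$r_c=1$, and put $\nabla_s=\sum s_c\partial/\partial r_c$. The $\ep^2$
term of $r_c$ is $s_c^2-\nabla_sh_c/3\kappa$, where
\[
\frac{\nabla_sh_c}\kappa=\tfrac32+4V-\tfrac32V^2+\tfrac{153}{16}W
+\bigl(\tfrac{15}{16}-\tfrac{17}8V\bigr)\nu
+\bigl(\tfrac{69}{16}-\tfrac34V\bigr)\nu^2 .
\]
Write $\Phi_{cc}=\kappa(3+\ep\phi_1+\ep^2\phi_2)$ and
$\Phi_{ab}=W(\ep\psi_1+\ep^2\psi_2)$. Then
\begin{align*}
\phi_1&=(h_{cc}+2h_c)/\kappa=\tfrac92-\tfrac{13}2V+\tfrac72\nu-\tfrac{17}4\nu^2,
\qquad \psi_1=h_{ab}/W=\tfrac32-\tfrac{13}2\nu,\\
\phi_2&=6s^2+\nabla_s(h_{cc}+2h_c)/\kappa\\
&=-6+18V-\tfrac{16}3V^2+\tfrac{731}{32}W
-\bigl(\tfrac{59}8+\tfrac{331}{96}V-\tfrac{111}{32}W\bigr)\nu
+\bigl(\tfrac{335}{32}-\tfrac{287}{96}V\bigr)\nu^2,\\
\psi_2&=\nabla_sh_{ab}/W=\tfrac1{16}(-87+63V-21W)
+\bigl(\tfrac{33}{16}-\tfrac{19}{12}V\bigr)\nu-\tfrac12\nu^2 .
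\end{align*}

\paragraph{The velocity-dependent terms.}
Define $\cC$ as in Eq.~\eqref{defs} with $K=\ep L_1$. For a general
triangle,
\begin{align*}
\ep^{-1}\tr\cM&=2\sum(1-\nu)R-8I+6\sum\frac{1-\nu}r+3U,\\
\ep^{-1}\cC&=\sum\Bigl[-\frac{7(1-\nu)}{2r}
+\frac{d^2R+\nu d\,(R_b-R_a)}{2r^3}\Bigr],\\
\ep^{-1}\kappa\cM(\nabla r_c,\nabla r_c)&=
\nu_b\bigl(\tfrac12|z_a|^2+3U_a\bigr)+\nu_a\bigl(\tfrac12|z_b|^2+3U_b\bigr)
+\frac{\nu^2(1-\nu)S}{4R}+\frac{8\kappa}r .
\end{align*}
The remaining quantities are needed only at leading order. One is
$\cM(\nabla r_a,\nabla r_b)=\ep[(\frac74-V)/\nu+\frac{11}8-\frac34\nu]$.
For the others, use the basis $(\hat u,\hat f)$ and put
$\varrho=\rho\sqrt{3\varpi/V}$:
\begin{align*}
\cM(\xi,\xi)&=\ep\bigl[\xi^\dagger\mathsf H\xi+\Re(\xi^T\mathsf Z\xi)\bigr],\\
\xi'\cdot(L_{vz}-L_{zv})\xi&=\ep\Im\bigl[\xi^\dagger\Gamma\xi'
-\tfrac34\sqrt{3W}\mu(\xi_u\xi'_f-\xi_f\xi'_u)\bigr],\\
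\Phi''(\hat u,\xi_f\hat f)&=\tfrac34\ep\sqrt{3\varpi/V}\,
\Re[(V\mu-\rho)\xi_f],\qquad \Phi''(i\hat u,\cdot)=0,
\end{align*}
with
\begin{gather*}
\mathsf H=\begin{pmatrix}4-\frac32V+\frac34\varpi&-\frac14\varrho\\
-\frac14\bar\varrho&4-V-\frac34\varpi\end{pmatrix},\qquad
\mathsf Z=\frac12\begin{pmatrix}4V-1-3\varpi&\varrho\\
\varrho&(1-3\varpi)\bar\mu-\bar\rho\end{pmatrix},\\
\Gamma=\begin{pmatrix}-3-2V+\frac94\varpi&-\frac34\varrho\\
-\frac34\bar\varrho&-3-V-\frac94\varpi\end{pmatrix}.
\end{gather*}

\paragraph{The invariant $C$.}
Expanding Eq.~\eqref{idC} gives
$C=8+4\cC-\tr\Phi''+\tr(\cM\Phi'')+\ep^2C_q$. In terms of complex
$2\times2$ traces,
\begin{align*}
C_q&=\tr(\Gamma^2-4\mathsf H\Gamma-3\mathsf H^2+\mathsf{ZZ}^\dagger)
-6\Re\tr[\mathsf{ZH}\operatorname{diag}(1,-\mu)]+\tfrac{27}8W|\mu|^2\\
&=\tfrac{85}2+8V+9V^2+\tfrac{417}8W-\tfrac{189}8VW .
\end{align*}
Using $\tr\Phi''=\sum[(1-\nu)\Phi_{cc}/\kappa+2\Phi_{ab}\cos\theta_c/\nu]$,
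the other terms are
\begin{align*}
\cC&=-(6+3V)\ep+\bigl(-6-\tfrac{73}{16}V+\tfrac{17}8V^2+\tfrac{81}{16}W\bigr)\ep^2,\\
\tr\Phi''&=6+\bigl(9-\tfrac{35}4V-\tfrac{27}4W\bigr)\ep
+\bigl(-12+\tfrac{811}{32}V-\tfrac{1487}{96}V^2+\tfrac{801}{32}W
+\tfrac{315}{32}VW\bigr)\ep^2,\\
\tr(\cM\Phi'')&=\bigl(21+\tfrac94V-\tfrac{27}4W\bigr)\ep
+\bigl(\tfrac{87}2-\tfrac{97}8V-\tfrac{29}2V^2+\tfrac{39}8W+9VW\bigr)\ep^2 .
\end{align*}

\paragraph{The invariant $E$.}
We have
$\Phi_*=\frac32V\Omega^{2/3}+\ep h\,\Omega^{4/3}-\frac32\ep^2\Omega^2\sum\kappa s^2$.
The factors in Eq.~\eqref{idE} are
\begin{align*}
\det\mathsf M&=1+\tr\cM+\tfrac12(\tr\cM)^2
-\ep^2\tr(\mathsf H^2+\mathsf{ZZ}^\dagger)\\
&=1+(16-5V)\ep+\bigl(\tfrac{199}2-\tfrac{457}{12}V-\tfrac43V^2
+\tfrac{93}4W\bigr)\ep^2,\\
\frac{S\det(\Phi_{ab})}{81W^2\Pi^2}&=1+\bigl(\tfrac{20}3-\tfrac{29}6V\bigr)\ep
+\bigl(\tfrac{2783}{192}-\tfrac{545}{36}V+\tfrac{1229}{288}V^2
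+\tfrac{125}4W\bigr)\ep^2,\\
-3\frac{d^2\Phi_*}{d\Omega^2}&=V-\bigl(\tfrac32V+\tfrac16V^2-3W\bigr)\ep\\
&\quad+\bigl[9V-6V^2+V^3+\tfrac9{64}(169W-99VW+27W^2)\bigr]\ep^2 .
\end{align*}

\paragraph{The invariant $p(1)$.}
By homogeneity and the equilibrium condition, the entries of
Eq.~\eqref{iduu} are
\begin{gather*}
\Phi_{ll}=3I+\ep(20h_4+2h_2+2h_0),\qquad
\Phi_{l\Omega}=2I+\ep(16h_4+2h_2),\qquad
\Phi_{\Omega\Omega}=I+\ep(12h_4+2h_2),\\
\mathsf M(z,z)=I+\ep\Bigl(4h_4+3\sum\kappa r+2IU-W\sum\frac Yr
+\frac{WS}4\sum\frac\nu{r^3}\Bigr).
\end{gather*}
At $\sigma=1$ we find
\begin{align*}
\det\cD_{uu}&=\bigl(6-\tfrac92\varpi\bigr)\ep
+\bigl(11+4V-7V^2-\tfrac{609}{16}\varpi+\tfrac{159}4W
-\tfrac{333}{16}\varpi^2\bigr)\ep^2,\\
\det\cD_{ff}&=\tfrac{27}4V+\bigl(6+\tfrac{179}8V-\tfrac{27}2V^2
+\tfrac92\varpi-\tfrac{81}4W\bigr)\ep+O(\ep^2).
\end{align*}
The second line follows by dividing the first-order $\det\cD$ by
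$\det\cD_{uu}$ as polynomials in $y$. With $X=9\rho-6V\mu$, the trace
in Eq.~\eqref{idP} is $\ep^2$ times
\[
\frac{3\varpi}{32V}\Bigl[\tfrac12|X|^2+\tfrac{441}2|\rho|^2+21\Re(\mu\rho X)\Bigr]
=-\tfrac{81}4\varpi^2+\tfrac{1647}{64}W-\tfrac{3159}{64}\varpi W-\tfrac{81}2VW .
\]
All poles in $V$ cancel in Eq.~\eqref{idP}. These results give the 1PN
terms of Eq.~\eqref{cubic} and the rows $L_1$ of Table~\ref{tab}.

\section{The contributions of the 2PN terms}
\label{a:2pn}

\paragraph{The term $K_1$.}
At the equilibrium $|u_a|^2=1-V-\nu_a$. Put $S_2=2-7V+6V^2-3W$. Then
\begin{gather*}
F=\tfrac1{16}(V-5V^2+5V^3+5W-9VW),\quad \cM_u=6F,\quad
\tr\cM=\tfrac94S_2,\quad T=\tfrac{21}8S_2,\quad \cC=0,\\
N=\tfrac38(2-4V+3V^2-18W+9VW),\qquad
\Xi=\tfrac38(68-237V+225V^2-171W).
\end{gather*}

\paragraph{The terms $K_2$ and $K_3$.}
These have the form $\sum\kappa r^{-j}\mathcal G(v,w)$. Take components
along $(n_c,in_c)$. At the equilibrium $v=(0,1)$ and
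$w=(-\sqrt3\nu,d)$, and
\begin{align*}
\tr\cM&=\sum\bigl[(1-\nu)\tr\mathcal G_{vv}+2d\tr\mathcal G_{vw}
+(1-\nu-4\kappa)\tr\mathcal G_{ww}\bigr],\\
\cC&=\sum\bigl\{(1-\nu)[(1-j)\mathcal G_{v_2}-\partial_\vartheta\mathcal G_{v_1}]
+d\,[(1-j)\mathcal G_{w_2}-\partial_\vartheta\mathcal G_{w_1}]\bigr\},
\end{align*}
where $\partial_\vartheta=\partial_{v_1}+w_2\partial_{w_1}-w_1\partial_{w_2}$.
For $K_2$, up to $O(v_1^3)$,
\begin{align*}
128\,\mathcal G={}&55v_2^4+v_2^2(20w_1^2+58w_2^2)-w_2^4-4w_1^2w_2^2\\
&+64v_1v_2w_1w_2+v_1^2(116v_2^2+48w_1^2+28w_2^2).
\end{align*}
On rigid rotations, Eq.~\eqref{rigid} gives
\begin{align*}
128K_2={}&112\sum\kappa r^3-224I\sum\kappa r-16I^2U\\
&+W\sum\Bigl[112rY+\frac{16IY-\nu(40S+4Y^2)}r
+\frac{\nu S(8I-4\nu Y)}{r^3}+\frac{3\nu^3S^2}{r^5}\Bigr],\\
32K_3={}&\sum\kappa[54(1-\nu)+10d^2]+12I\sum\frac{\kappa(1-\nu)}R\\
&+W\sum\frac1R\Bigl[(1-\nu)\Bigl(\frac{15\nu S}R-6Y\Bigr)+10d\,(R_b-R_a)\Bigr].
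\end{align*}
Differentiating and summing, we obtain
\begin{center}\small
\begin{tabular}{lll}
\hline
&$128K_2$&$32K_3$\\\hline
$F$&$112V-224V^2-16V^3+227W+15VW+81W^2$&$64V-28V^2-144W+54VW$\\
$\cM_u$&$448V-832V^2-128V^3+796W+492VW-972W^2$&$128V+64V^2-528W+108VW$\\
$\tr\cM$&$3584-4776V-320V^2+552W$&$512-504V+216W$\\
$N$&$896-254V-68V^2-1506W$&$256-192V-252W$\\
$\cC$&$-896+1272V+48V^2-504W$&$-512+512V-72W$\\
$T$&$2688-3372V-124V^2-516W-540VW$&$8V+72V^2+144W$\\
$\Xi$&$16446-24896V-3060V^2+6192W$&$176-132V-972W$\\\hline
\end{tabular}
\end{center}

\paragraph{The term $K_4$.}
On rigid rotations,
\begin{align*}
g_1&=\sum\frac{r_c}{8\Pi}\Bigl[17(R_a+R_b)-32R_c+2|z_c|^2+|z_a|^2+|z_b|^2
+S\Bigl(\frac{\nu_a^2}{R_a}+\frac{\nu_b^2}{R_b}\Bigr)\Bigr],\\
g_2&=\sum\frac1{8R_c}\Bigl\{-5(\cos\theta_a+\cos\theta_b)|z_c|^2\\
&\qquad+\frac S4\Bigl[\frac{\nu_b^2\cos\theta_a}{R_b}+\frac{\nu_a^2\cos\theta_b}{R_a}
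+\frac{14-10\nu_c}{r_c}\Bigl(\frac{\nu_a}{r_a}+\frac{\nu_b}{r_b}\Bigr)\Bigr]\Bigr\},\\
g_3&=-\frac S{\mathfrak s^2}\sum\frac1R-\frac{4S}{\mathfrak s\Pi}
+\frac1{\mathfrak s}\sum\frac{(R_b-R_a)^2}{r_c^3}-\frac12 .
\end{align*}
At the equilateral triangle, with components along $(n_c,in_c)$, each
$g_i$ has the form
\[
\sum\bigl[\alpha_1v_{c1}^2+\alpha_2v_{c2}^2+2\beta_1v_{a1}v_{b1}
+2\beta_2v_{a2}v_{b2}+2\beta_3\,v_a\times v_b\bigr].
\]
Put $\ell_c=\curl_c(\partial g_i/\partial v_c)$. For $K=Wg_i$,
\begin{gather*}
\tr\cM=2(V-3W)(\alpha_1+\alpha_2)-12W(\beta_1+\beta_2),\qquad
N=\tfrac12(V-3W)(\alpha_1+3\alpha_2)-12W\beta_1,\\
\cM_u+2F=2W\bigl[(2-3V)(\alpha_1+\alpha_2)+(1-6V)(\beta_1+\beta_2)
+2\sqrt3\beta_3\bigr],\qquad \cC=\sum\kappa_c\ell_c .
\end{gather*}
The data are
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
&$g_1$&$g_2$&$g_3$\\\hline
$\alpha_1,\alpha_2$&$\frac98,\frac{11}8$&$\frac{37}{32},-\frac{17}{32}$&$-\frac34,\frac{19}{12}$\\
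$\beta_1,\beta_2,\sqrt3\beta_3$&$0,-\frac14,0$&$-\frac1{16},-\frac3{16},0$&$-\frac{11}8,\frac{23}{24},-\frac{21}8$\\
$\ell_c$&$\frac1{16}(45\nu-241)$&$\frac1{16}(9\nu-13)$&$\frac{20}3$\\
$F/W$&$\frac52-3V$&$\frac1{32}(47-6V)$&$-\frac{11}2$\\
$T$&$\frac14(-92V+5V^2-3W)$&$\frac1{64}(-45V+74V^2-435W)$&$22V$\\
$\Xi$&$\frac14(-208+115V-315W)$&$\frac1{16}(-5-125V+333W)$&$44$\\\hline
\end{tabular}
\end{center}

\paragraph{The term $K_5$.}
Write the three-body part as $W\sum\nu_c\,g(r_c;r_a,r_b)$ with $g$
symmetric in $r_a,r_b$. At the equilateral triangle,
\[
(g,g_c,g_a,g_{cc},g_{aa},g_{ab},g_{ac})
=\tfrac1{32}(115,-111,-117,210,336,15,117).
\]
Including the two-body part, we find
\[
F=\tfrac14V+\tfrac34V^2+\tfrac{27}{32}W,\qquad
T=3+\tfrac{207}{32}V-\tfrac{135}8W,\qquad
\Xi=-\tfrac{33}{16}+\tfrac{189}8V .
\]
The velocity-dependent quantities vanish.

\paragraph{The term $K_6$.}
The vector $P$ vanishes on the Newtonian equilibrium, so only its first
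variation matters. For $\xi=\alpha u+\beta f$ in the corotating frame,
\[
-4\sqrt3\,\delta P=(\rho+2V\mu)\bigl(6\Re\alpha+4\Im\dot\alpha+2i\Re\dot\alpha\bigr)
+3\varpi\bigl[\bar\mu(i\dot\beta-3\beta)+3i\dot{\bar\beta}+3(1+3V)\bar\beta\bigr].
\]
Adding $-\frac12|\delta P|^2$ to the quadratic Lagrangian changes the
block determinants by
\begin{align*}
\delta\det\cD_{uu}&=\tfrac14(V-4V^2-\varpi+6W)(3y-5y^2),\\
\delta\det\cD_{ff}&=-\tfrac18\varpi\bigl[(10-3V)y^2
-(6+\tfrac{153}2V-81V^2)y+\tfrac{81}2V(1+9V)\bigr].
\end{align*}
Multiplying each by the other Newtonian determinant, adding, and
normalizing the cubic gives the rows $K_6$ of Table~\ref{tab}.

\end{document}
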